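\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\im}{Im}
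\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Linear forms of finite rank]{Linear forms in independent variables with a joint law of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{62E10, 39B32, 14K25}
\keywords{Darmois--Skitovich theorem, conditional independence, theta functions, commutative algebraic groups}

\begin{abstract}
Let $X_1,\dots,X_m$ be independent real random variables. By the Darmois--Skitovich theorem, they are Gaussian as soon as two linear forms in them, with non-zero coefficients, are independent. We determine the laws that occur when the joint law of the two forms is only assumed to be a finite linear combination of product measures. Their characteristic functions are Gaussians times \emph{generalized theta functions} of an abelian variety restricted to a line, subject to a linear relation between the Riemann forms. We then find the coefficients for which non-elementary theta functions occur. For the forms $X+Y$ and $X-\lambda Y$ they occur if and only if $\lambda$ is a \emph{totally positive algebraic number}, and in any given rank they occur for finitely many $\lambda$ only.
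\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_m$ be independent real random variables, with $m\geq 2$, and let $a_1,\dots,a_m$ be distinct non-zero real numbers. A classical theorem of Darmois \cite{Darmois} and Skitovich \cite{Skitovich} says that if
\[
S=X_1+\dots+X_m\qquad\text{and}\qquad T=a_1X_1+\dots+a_mX_m
\]
are independent, then every $X_k$ is Gaussian, possibly degenerate. Any two linear forms with non-zero coefficients can be brought to this shape, by rescaling the variables and adding up those which have the same ratio of coefficients.

We say that $(S,T)$ has \emph{rank at most $n$} if its law is $\sum_{j=1}^n\alpha_j\otimes\beta_j$ for some complex measures $\alpha_j,\beta_j$ on $\RR$. Rank one means independence. The rank is at most $n$ whenever $S$ and $T$ are conditionally independent given a variable that takes $n$ values. In terms of the characteristic functions $f_k$ of the $X_k$, the condition becomes
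\begin{equation}\label{eq:main}
\prod_{k=1}^m f_k(x+a_ky)=\sum_{j=1}^n\varphi_j(x)\psi_j(y).
\end{equation}
Gaussians and finitely supported laws give obvious solutions, but there are others. If $X$ and $Y$ take each value $\nu\in\ZZ$ with probability proportional to $e^{-\nu^2}$, then $X+Y$ and $X-Y$ are independent given their common parity. Two questions arise:
\begin{enumerate}
\item Which laws of the $X_k$ give a pair $(S,T)$ of finite rank?
\item How does the answer depend on the coefficients $a_k$?
\end{enumerate}
We answer both, for all $m$ and $n$, with no assumption on moments or densities.

Other weakenings of independence, such as the $Q$-independence of Kagan and Sz\'ekely \cite{KS}, still force the $X_k$ to be Gaussian (see also \cite{Feldman}). Several cases of equation \eqref{eq:main} have been studied by analysts. With one factor it is the equation of Levi-Civita \cite{LC}, whose solutions are the exponential polynomials. The product $f(x+y)g(x-y)$ was studied by Rochberg and Rubel \cite{RR}, Bonk \cite{Bonk} and Bykovskii \cite{Bykovskii}. Its entire solutions are listed in \cite{RR} for $n=2$, by Illarionov \cite{Illarionov} for $n=3$, and in \cite{IR} when $g$ is built from a Jacobi theta function. The case $f=g$ belongs to Barsotti's theory of theta types \cite{Barsotti70,Barsotti83}. We know of no published treatment of arbitrary coefficients in arbitrary rank.

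Let $A=V/\Lambda$ be a non-zero complex abelian variety. We call a vector $v\in V$ \emph{dense} if the image of $\CC v$ is Zariski dense in $A$. Let $H$ be a Riemann form on $A$, possibly degenerate. A \emph{generalized theta function of type $H$} is a finite sum of products of an exponential polynomial on $V$ with a partial derivative, of any order, of a classical theta function of type $H$ (see Definition~\ref{def:theta} and Lemma~\ref{lem:explicit}). Our main result answers the first question.

\begin{theorem}\label{thm:prob}
The pair $(S,T)$ has finite rank if and only if there are a non-zero abelian variety $A=V/\Lambda$, a dense vector $v$, generalized theta functions $\theta_k$ of types $H_k$ on $V$ and constants $c_k\in\CC$ such that
\[
\EE\, e^{\ii zX_k}=e^{c_kz^2}\theta_k(zv),\qquad \sum_k a_kc_k=0,\qquad \sum_k a_kH_k(v,\,\cdot\,)=0 .
\]
\end{theorem}

\textbf{The functional equation}: In Section~\ref{sec:prob} we show that the $f_k$ are analytic near $0$. This reduces Theorem~\ref{thm:prob} to the following statement, proved in Section~\ref{sec:equation}, in which the coefficients may be complex. A \emph{solution} is a tuple $(f_1,\dots,f_m)$ of non-zero meromorphic functions on $\CC$ satisfying \eqref{eq:main} for some $n$ and some meromorphic $\varphi_j,\psi_j$.

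\begin{theorem}\label{thm:equation}
Let $a_1,\dots,a_m$ be distinct non-zero complex numbers. A tuple $(f_k)$ of non-zero meromorphic functions is a solution if and only if there are $A$, $v$, $\theta_k$, $H_k$ as above and polynomials $P_k$ such that $f_k(z)=e^{P_k(z)}\theta_k(zv)$ and
\begin{align}
\textstyle\sum_k a_kH_k(v,\,\cdot\,)&=0,\label{eq:H}\\
\textstyle\sum_k a_kP_k''(x+a_ky)&=0.\label{eq:P}
\end{align}
\end{theorem}

The proof has two steps:
\begin{enumerate}
\item We apply to \eqref{eq:main} the finite differences used in the classical proof of the Darmois--Skitovich theorem (see \cite{KLR}). They show that the iterated quotients of each $f_k$ are rational functions on a commutative algebraic group. In Section~\ref{sec:divisors} this allows us to attach to $f_k$ a \emph{divisor} on such a group.
\item We show that the sum of these divisors, translated by the $a_ky$, stays in one linear system of finite dimension. This forces the divisors to be effective and yields \eqref{eq:H}.
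\end{enumerate}

\textbf{The exceptional coefficients}: We call a function \emph{elementary} if it is $e^{P}E$, with $P$ a polynomial and $E$ an exponential polynomial. A law with an elementary characteristic function either has finite support, or has a density which is a Gaussian times an exponential polynomial (Remark~\ref{rem:elementary}). We call $(a_k)$ \emph{exceptional} if it admits a solution whose members are not all elementary. In Section~\ref{sec:arith} we prove that this is an arithmetic condition, which answers the second question.

\begin{theorem}\label{thm:arith}
For distinct non-zero complex numbers $a_1,\dots,a_m$, the following are equivalent:
\begin{enumerate}
\item $(a_k)$ is exceptional.
\item There are positive semidefinite symmetric matrices $Q_1,\dots,Q_m$ with rational entries such that $\sum Q_k$ is positive definite and $\det\sum a_kQ_k=0$.
\end{enumerate}
If the $a_k$ are real, they are also equivalent to:
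\begin{enumerate}
\item[(3)] There are independent discrete variables $X_k$, not all finitely supported, for which $S$ and $T$ are conditionally independent given a variable with finitely many values.
\end{enumerate}
\end{theorem}

Recall that an algebraic number is \emph{totally positive} if all its conjugates are real and positive.

\begin{theorem}\label{thm:two}
Let $\lambda\in\CC\setminus\{0,-1\}$.
\begin{enumerate}
\item The pair $(1,-\lambda)$ is exceptional if and only if $\lambda$ is a totally positive algebraic number.
\item For fixed $n$, there are only finitely many $\lambda$ for which \eqref{eq:main}, with these coefficients, has a solution whose members are not both elementary.
\end{enumerate}
\end{theorem}

For instance, if $(X+Y,X-\lambda Y)$ has finite rank and $\lambda=\sqrt2$ or $\lambda=\pi$, then the laws of $X$ and $Y$ are elementary. For $\lambda=2+\sqrt2$ they need not be. The same alternative governs the quantum states that leave a beam splitter with finite Schmidt rank (Corollary~\ref{cor:beam}).

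Three ingredients of the proof are adapted from earlier work. Proposition~\ref{prop:myrberg} is a form of Myrberg's theorem on rational addition theorems \cite{Myrberg}, which was also used by Belavin and Drinfeld \cite{BD}. The idea of recognizing a theta function from the rationality of its iterated quotients, as a converse to the Theorem of the Cube, is due to Barsotti \cite{Barsotti70}. The examples in Theorem~\ref{thm:arith} come from the decomposition of a lattice into cosets by which one proves Riemann's theta relations (see \cite[Chp II, \S6]{Tata}).

\section{Notation}

\emph{Almost all} complex numbers means all but countably many. An \emph{exponential polynomial} on a complex vector space is a finite sum of functions $p\,e^{\ell}$, with $p$ a polynomial and $\ell$ a linear form. These are the entire functions whose translates span a space of finite dimension.

We write $\cM$ for the field of meromorphic functions on $\CC$. For a subfield $\CC\subset K\subset\cM$, the ring $K\otimes_\CC K$ embeds in the meromorphic functions of $(x,y)\in\CC^2$, and we write $K^{(2)}$ for its field of fractions. A function of $(x,y)$ has \emph{finite rank} if it lies in $\cM\otimes\cM$. For $f\in\cM^*$ and $h\in\CC$ we put
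\[
\Delta_hf(z)=f(z+h)/f(z).
\]
We denote the left-hand side of \eqref{eq:main} by $\Pi$. If $n$ is minimal in \eqref{eq:main}, then the $\varphi_j$ are linear combinations of $\Pi(\cdot,y_1),\dots,\Pi(\cdot,y_n)$ for any points $y_l$ with $\det\psi_j(y_l)\neq0$, and such points exist. The same holds with $x$ and $y$ exchanged.

For complex abelian varieties we follow \cite{BL}. A \emph{Riemann form} on $A=V/\Lambda$ is a Hermitian form $H$ on $V$, linear in the first variable, with $\im H(\Lambda,\Lambda)\subset\ZZ$. For $\omega\in\Lambda$ and a function $\theta$ on $V$ we put
\[
U^H_\omega\theta(w)=e^{-\pi H(w,\omega)-\frac\pi2H(\omega,\omega)}\,\theta(w+\omega).
\]
We have $U_\omega^HU_{\omega'}^H=e^{\pi\ii\im H(\omega,\omega')}U^H_{\omega+\omega'}$, so these operators commute. By the Appell--Humbert theorem, each line bundle on $A$ is $L(H,\chi)$ for a unique Riemann form $H$ and a unique unitary semicharacter $\chi$. Its sections are the entire functions with $U_\omega^H\theta=\chi(\omega)\theta$, which we call \emph{classical theta functions of type $H$}. A non-zero one exists only if $H\geq0$. Writing $t_w$ for the translation by $w$, we have
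\begin{equation}\label{eq:translate}
t_w^*L(H,\chi)=L\big(H,\chi\,e^{2\pi\ii\im H(w,\cdot)}\big).
\end{equation}

Algebraic groups are connected, commutative and defined over $\CC$. We use three facts about them.
\begin{itemize}
\item[(G1)] Let $\mu:X\times X\dashrightarrow X$ be an associative and commutative rational map on an irreducible variety, such that $(\mathrm{pr}_1,\mu)$ is birational. Then $(X,\mu)$ is birational to an algebraic group with its group law (Weil \cite{Weil}).
\item[(G2)] A regular function without zeros on an algebraic group is a constant times a character (Rosenlicht \cite{Rosenlicht}).
\item[(G3)] Let $\mathrm{ab}:G\to A$ be the abelian quotient of $G$ given by Chevalley's theorem. Then $\mathrm{ab}^*:\Pic(A)\to\Pic(G)$ is surjective with countable kernel.
\end{itemize}
For (G3), the kernel of $\mathrm{ab}$ is the product of a torus $G_t$ and a vector group $G_u$. The affine bundle $G\to G/G_u$ induces an isomorphism on Picard groups, and the sequence
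\[
\Hom(G_t,\GG_m)\to\Pic(A)\to\Pic(G/G_u)\to\Pic(G_t)=0
\]
is exact (see \cite[Proposition 1.2]{BB}).

We also use two facts about characteristic functions.
\begin{itemize}
\item[(P1)] A characteristic function that agrees near $0$ with an entire function agrees with it on $\RR$ (see \cite[\S7.1]{Lukacs}).
\item[(P2)] An entire function of finite order $\rho>2$, whose zeros have exponent of convergence less than $\rho$, is not a characteristic function (Marcinkiewicz \cite{Marcinkiewicz}).
\end{itemize}

\section{Generalized theta functions}

Let $H$ be a Riemann form on $A=V/\Lambda$. We fix a basis $\omega_1,\dots,\omega_{2g}$ of $\Lambda$ and write $U_j=U^H_{\omega_j}$.

\begin{definition}\label{def:theta}
A \emph{generalized theta function of type $H$} is an entire function $\theta$ on $V$ such that the $U_\omega^H\theta$, for $\omega\in\Lambda$, span a space of finite dimension.
\end{definition}

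\begin{lemma}\label{lem:finite}
Let $q_1,\dots,q_{2g}$ be non-zero polynomials. The entire functions $\theta$ with $q_j(U_j)\theta=0$ for all $j$ form a space of finite dimension.
\end{lemma}

\begin{proof}
Since the $U_j$ are invertible, we may assume $q_j(0)\neq0$. The vector $\vec\theta=(U^\alpha\theta)_{0\leq\alpha_j<\deg q_j}$ satisfies $U_j\vec\theta=C_j\vec\theta$, with invertible constant matrices $C_j$ that do not depend on $\theta$. Hence the supremum of $|\vec\theta|$ on any given compact set is at most a constant times its supremum on a closed fundamental parallelotope. By Montel's theorem, the unit ball for the latter norm is compact.
\end{proof}

The next lemma shows that Definition~\ref{def:theta} agrees with the description given in the Introduction.

\begin{lemma}\label{lem:explicit}
The generalized theta functions of type $H$ are the finite sums of functions $E\cdot\partial^\alpha\theta_0$, where $E$ is an exponential polynomial and $\theta_0$ is a classical theta function of type $H$. In particular they have order at most $2$, they vanish unless $H\geq0$, and for $H=0$ they are the exponential polynomials.
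\end{lemma}

\begin{proof}
For $b\in V$ and a linear form $\ell$, the operator $R=\partial_b+\ell$ satisfies
\begin{equation}\label{eq:comm}
U_\omega^H\,R\,(U_\omega^H)^{-1}=R+\pi H(b,\omega)+\ell(\omega).
\end{equation}
Moreover $U^H_\omega(e^\ell\theta)=e^{\ell(\omega)}e^\ell\, U^H_\omega\theta$. So the sums in the statement are generalized theta functions.

Conversely, let $\theta\neq0$ be a generalized theta function. The commuting operators $U_\omega^H$ then have a common eigenvector. For any common eigenvector, the absolute values of the eigenvalues are $e^{\re\ell(\omega)}$ for some linear form $\ell$. Thus the eigenvector is $e^\ell$ times a classical theta function, and so $H\geq0$.

Let $V_0$ be the radical of $H$, in which $\Lambda\cap V_0$ is a lattice, and let $V_1$ be a complementary subspace. Translations by $V_0$ commute with the $U_j$. By Lemma~\ref{lem:finite}, $\theta$ lies in a space of finite dimension which is stable under these translations and under the $U_j$. If $(\theta_l)$ is a basis of this space, then
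\[
\theta(w_0+w_1)=\sum_l E_l(w_0)\,\theta_l(w_1)\qquad(w_0\in V_0,\ w_1\in V_1)
\]
with exponential polynomials $E_l$. The restrictions of the $\theta_l$ to $V_1\simeq V/V_0$ are generalized theta functions for the image of $\Lambda$. We may therefore assume that $H$ is definite.

Now every homomorphism $\Lambda\to\CC$ has the form $\pi H(b,\cdot)+\ell$. By \eqref{eq:comm} there are operators $R_1,\dots,R_{2g}$ of the above kind with $[U_j,R_l]=\delta_{jl}U_j$. We may assume that $\theta$ lies in a common generalized eigenspace, with eigenvalues $\epsilon_j$. This space is stable under the $R_l$. On it, the operators $N_j=\log(U_j/\epsilon_j)$ commute, are locally nilpotent, and satisfy $[N_j,R_l]=\delta_{jl}$. If $\theta$ is killed by all monomials of degree $d+1$ in the $N_j$, then
\[
\theta-\sum_{|\alpha|=d}\frac1{\alpha!}\,R_1^{\alpha_1}\cdots R_{2g}^{\alpha_{2g}}\,N^\alpha\theta
\]
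is killed by all monomials of degree $d$. The non-zero $N^\alpha\theta$ in this sum are common eigenvectors, so we conclude by induction on $d$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $\theta_k$ be generalized theta functions of types $H_k$, and let $v\in V$ satisfy \eqref{eq:H}. Then $\prod_k\theta_k\big((x+a_ky)v\big)$ has finite rank.
\end{proposition}

\begin{proof}
Put $H=\sum H_k$ and let $\cW_k$ be the span of the $U_\omega^{H_k}\theta_k$. For $y\in\CC$, consider the linear map
\[
J_y:\cW_1\otimes\dots\otimes\cW_m\longrightarrow\cO(V),\qquad \otimes_k\eta_k\longmapsto\prod_k t_{a_kyv}^*\eta_k .
\]
We have $U_\omega^{H_k}t_w^*=e^{\pi H_k(w,\omega)}\,t_w^*U_\omega^{H_k}$. By \eqref{eq:H}, the product of the scalars $e^{\pi H_k(a_kyv,\omega)}$ is $1$. Hence $U_\omega^H\circ J_y=J_y\circ\bigotimes_kU_\omega^{H_k}$.

Let $q_j$ be the characteristic polynomial of $\bigotimes_kU^{H_k}_{\omega_j}$. Then $q_j(U^H_{\omega_j})$ kills the image of $J_y$ for every $y$. By Lemma~\ref{lem:finite}, the functions $J_y(\otimes_k\theta_k)$ span a space of finite dimension. So do their restrictions to $\CC v$.
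\end{proof}

\section{Divisors of functions along a one-parameter subgroup}\label{sec:divisors}

A \emph{winding} is a pair $(G,\gamma)$, where $G$ is an algebraic group and $\gamma:\CC\to G$ is a holomorphic homomorphism with Zariski dense image. Pullback by $\gamma$ identifies $\CC(G)$ with a subfield $K_G$ of $\cM$. This subfield is stable under translations and under $d/dz$, which corresponds to an invariant vector field $\partial$ on $G$. For $h\in\CC$ we write $t_h$ for the translation of $G$ by $\gamma(h)$.

An \emph{enlargement} of $(G,\gamma)$ is a winding $(G',\gamma')$ with a homomorphism $G'\to G$ carrying $\gamma'$ to $\gamma$. This homomorphism is surjective and smooth. Two windings have a common enlargement, namely the Zariski closure of the image of $\CC$ in their product.

Let $\cR$ be the set of $u\in\cM$ such that $u(x+y)\in\cM^{(2)}$. It is a field, stable under translations and derivation, and it contains every $K_G$.

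\begin{proposition}\label{prop:myrberg}
Every $u\in\cR$ lies in $K_G$ for some winding $(G,\gamma)$.
\end{proposition}

\begin{proof}
Write
\begin{equation}\label{eq:addition}
u(x+y)\sum_j\alpha_j'(x)\beta_j'(y)=\sum_j\alpha_j(x)\beta_j(y),
\end{equation}
where the sum on the left is non-zero and each of the families $(\beta_j)$, $(\beta_j')$ is linearly independent. For almost all $c$, the translate $u(\cdot+c)$ lies in $\CC(\alpha_j,\alpha_j')$. The field $K$ generated by these translates is therefore generated by finitely many of them. So almost all translations map $K$ into itself. Every translation is a composite of two of these. Hence $K$ is stable under all translations, and $u\in K\subset\cR$.

Setting $y=c$ in \eqref{eq:addition}, for almost all $c$, gives a system of linear equations in the unknowns $\alpha_j,\alpha_j'$ with coefficients in $K$. It has a non-zero solution in $\cM$, hence also one in $K$. In that solution some $\alpha_j'$ is non-zero, since the $\beta_j$ are independent. Thus $u(x+y)$ lies in the field of fractions of $K\otimes\cM$. The same argument in the other variable gives $u(x+y)\in K^{(2)}$. This reasoning applies to every element of $K$.

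Let $X$ be a variety with function field $K$, and let $\gamma:\CC\dashrightarrow X$ be the meromorphic map given by $K\subset\cM$. The substitution $z\mapsto x+y$ defines a rational map $\mu:X\times X\dashrightarrow X$. It is commutative and associative, since $K^{\otimes3}$ embeds in the meromorphic functions on $\CC^3$. For almost all $c$, the map $\mu(\gamma(c),\cdot)$ induces the translation by $c$ on $K$, so it is birational. These points $\gamma(c)$ are Zariski dense, and therefore $(\mathrm{pr}_1,\mu)$ is birational.

By (G1) we may take $X=G$ to be an algebraic group. The identity $\gamma(x)=\gamma(x+y)-\gamma(y)$ shows that $\gamma$ extends to a holomorphic homomorphism.
\end{proof}

\begin{lemma}\label{lem:transverse}
Let $(G,\gamma)$ be a winding, let $Z,Z'$ be prime divisors of $G$, and let $s_Z$ be a local equation of $Z$ at its generic point.
\begin{enumerate}
\item We have $t_h^*Z\neq Z'$ for almost all $h$.
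\item For $N\geq1$, the function $\partial^N\log s_Z$ has a pole of order exactly $N$ along $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma(\CC)$ is dense, it does not stabilize $Z$. So the set of $h$ with $t_h^*Z=Z'$ is a proper analytic subset of $\CC$, which proves (1). For the same reason $\partial$ is not tangent to $Z$. Hence $\partial s_Z$ is a unit along $Z$, which gives (2).
\end{proof}

\begin{definition}
Let $f\in\cM^*$ and let $D=\sum n_ZZ$ be a divisor on a winding $G$. We say that $f$ \emph{has divisor} $D$ if, for some $N\geq1$, the function $(\log f)^{(N)}$ lies in $K_G$ and
\[
(\log f)^{(N)}-n_Z\,\partial^N\log s_Z
\]
is regular along $Z$ for every prime divisor $Z$. We then write $D=D(f)$.
\end{definition}

If the condition holds for $N$, it holds for all larger integers. So $D(f)$ is unique, by Lemma~\ref{lem:transverse}~(2). It is additive in $f$, and it commutes with translations and with pullback to an enlargement. We have $D(e^P)=0$ for every polynomial $P$, and $D(r)$ is the usual divisor of $r$ when $r\in K_G^*$.

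\begin{lemma}\label{lem:theta}
Let $(G,\gamma)$ be a winding whose abelian quotient $A=V/\Lambda$ is non-zero, and let $v\in V$ be the image of $\gamma'(0)$, which is a dense vector. Let $D$ be an effective divisor on $G$, and write $\cO(D)\simeq\mathrm{ab}^*L(H,\chi)$ by \textup{(G3)}. Then there is a generalized theta function $\theta$ of type $H$ such that $\vartheta(z)=\theta(zv)$ is non-zero and
\[
D(\vartheta)=D,\qquad \vartheta'/\vartheta\in\cR,\qquad \Delta_h^2\vartheta\in K_G\quad\text{for all }h.
\]
\end{lemma}

\begin{proof}
Put $L=L(H,\chi)$. Let $p:\mathfrak g\to V$ be the map of Lie algebras, and let $\Gamma\subset\mathfrak g$ be the kernel of the exponential. Then $p(\Gamma)=\Lambda$, because the kernel of $\mathrm{ab}$ is connected. A section of $\mathrm{ab}^*L$ with divisor $D$ is an entire function $\Theta$ on $\mathfrak g$ such that
\begin{equation}\label{eq:automorphy}
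\Theta(w+\omega)=\chi(p\omega)\,e^{\pi H(pw,p\omega)+\frac\pi2H(p\omega,p\omega)}\,\Theta(w)\qquad(\omega\in\Gamma).
\end{equation}
The space $H^0(G,\mathrm{ab}^*L)$ is a rational representation of the linear group $\ker(\mathrm{ab})$. Hence the translates of $\Theta$ by $\ker p$ span a space $\cW$ of finite dimension, whose elements all satisfy \eqref{eq:automorphy}.

Since $v\neq0$, there is a linear section $\sigma$ of $p$ with $\sigma(v)=\gamma'(0)$. We have $\sigma(\Lambda)\subset\Gamma+\ker p$, so $\cW\circ\sigma$ is stable under the operators $U_\omega^H$. Thus $\theta=\Theta\circ\sigma$ is a generalized theta function. The function $\vartheta(z)=\Theta(z\gamma'(0))$ is non-zero because $\gamma(\CC)$ is dense.

Let $\theta_0$ be the meromorphic function on $V$ given by a non-zero rational section of $L$. Then $\vartheta(z)=r(z)\,\theta_0(zv)$ with $r\in K_G^*$. Put $\zeta=\partial_v\log\theta_0$, so that $\zeta(w+\omega)=\zeta(w)+\pi H(v,\omega)$. The functions
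\[
\partial_v\zeta(w),\qquad \zeta(w+w')-\zeta(w)-\zeta(w'),\qquad \frac{\theta_0(w+2hv)\,\theta_0(w)}{\theta_0(w+hv)^2}
\]
are $\Lambda$-periodic in each variable, hence rational on $A$ or on $A\times A$. They give, in this order, $(\log\vartheta)''\in K_G$, $\vartheta'/\vartheta\in\cR$ and $\Delta_h^2\vartheta\in K_G$.

Finally, let $n_Z$ be the multiplicity of $Z$ in $D$. Near a general point of $Z$, the function $\Theta/s_Z^{n_Z}$ is a holomorphic unit. Therefore $D(\vartheta)=D$.
\end{proof}

The following converse is the form of Barsotti's criterion that we need.

\begin{proposition}\label{prop:converse}
Let $f\in\cM^*$ and $N\geq1$. Assume that $(\log f)^{(N)}\in\cR$, and that $\Delta_h^Nf\in\cR$ for all $h$.
\begin{enumerate}
\item The function $f$ has a divisor on some winding.
\item Suppose that $D(f)=D_+-D_-$ on a winding with non-zero abelian quotient, where $D_\pm$ are effective. Let $\vartheta_\pm$ be attached to $D_\pm$ by Lemma~\ref{lem:theta}. Then $f=e^P\vartheta_+/\vartheta_-$ for some polynomial $P$.
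\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses remain true when $N$ increases, so we assume $N\geq2$.

(1) By Proposition~\ref{prop:myrberg}, the function $u=(\log f)^{(N)}$ lies in some $K_G$. By Lemma~\ref{lem:transverse}~(1), we can choose $h$ such that $t_h^*u,\dots,t_{Nh}^*u$ are regular along every polar component of $u$. This property persists in any enlargement, so we may also assume that $r=\Delta_h^Nf$ lies in $K_G$. We have
\[
\partial^N\log r=\sum_{j=0}^N(-1)^{N-j}\binom Nj\,t_{jh}^*u .
\]
Along a polar component $Z$ of $u$, only the term $j=0$ has a pole. Hence $u-n_Z\,\partial^N\log s_Z$ is regular along $Z$, where $n_Z=(-1)^N\mathrm{ord}_Z(r)$. For all other prime divisors we take $n_Z=0$.

(2) The function $g=f\vartheta_-/\vartheta_+$ has divisor $0$. For each $h$, the function $\Delta_h^Ng$ lies in $\cR$. It is therefore a rational function on some enlargement, and its divisor is $0$. By (G2) it has the form $ce^{bz}$. So the $N$-th additive difference of $(\log g)''$, with step $h$, vanishes for every $h$. Dividing by $h^N$ and letting $h$ tend to $0$, we get $(\log g)^{(N+2)}=0$.
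\end{proof}

\section{Solution of the functional equation}\label{sec:equation}

For a function $F$ of $(x,y)$ we write $F_y=F(\cdot,y)$.

\begin{lemma}\label{lem:classes}
Let $F$ have finite rank and let $(G,\gamma)$ be a winding. Assume that $F_y\neq0$ and $F_y'/F_y\in K_G$ for almost all $y$. Then every uncountable subset of $\CC$ contains an uncountable set $Y$ such that $F_y/F_{y'}\in K_G$ for all $y,y'\in Y$.
\end{lemma}

\begin{proof}
Consider non-zero functions whose logarithmic derivatives lie in $K_G$ and whose classes in $\cM^*/K_G^*$ are distinct. We claim that they are linearly independent over $K_G$. Otherwise, after multiplying them by elements of $K_G^*$, we get a relation $\sum g_l=0$ of minimal length. Its derivative gives the shorter relation $\sum(g_l'/g_l-g_1'/g_1)\,g_l=0$. So all the $g_l/g_1$ are constant, which is a contradiction.

The $F_y$ span a space of finite dimension over $\CC$. By the claim they fall into finitely many classes, and one class occurs for uncountably many $y$ in the given set.
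\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
Put $P(x,y)=\sum_kP_k(x+a_ky)$. Condition \eqref{eq:P} says that $\partial_x\partial_yP=0$, that is, $e^P$ has rank one. So the conditions are sufficient, by Proposition~\ref{prop:sufficient}. Conversely, let $(f_k)$ be a solution.

\emph{Each $f_k$ has a divisor.} The field $\cM^{(2)}$ contains $\Pi$ and is stable under partial derivatives and translations. Hence it contains
\begin{equation}\label{eq:isolate}
\prod_{l\neq k}(\partial_y-a_l\partial_x)\,\log\Pi=\Big(\prod_{l\neq k}(a_k-a_l)\Big)\,(\log f_k)^{(m-1)}(x+a_ky).
\end{equation}
Since $a_k\neq0$, this gives $(\log f_k)^{(m-1)}\in\cR$. For $l\neq k$, the translation of $(x,y)$ by $\frac h{a_k-a_l}(-a_l,1)$ fixes $x+a_ly$ and adds $h$ to $x+a_ky$. Taking the successive quotients of $\Pi$ by these $m-1$ translations, we obtain $(\Delta_h^{m-1}f_k)(x+a_ky)$. Thus $\Delta_h^{m-1}f_k\in\cR$.

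Proposition~\ref{prop:converse} therefore applies to $f_k$. Together with Lemma~\ref{lem:theta}, it also shows that $f_k'/f_k\in\cR$. We fix a winding $(G,\gamma)$, with non-zero abelian quotient $A=V/\Lambda$, on which all the divisors $D_k=D(f_k)$ are defined, and such that $K_G$ contains $z$ and all the $f_k'/f_k$.

\emph{The divisors are effective.} We have
\[
D(\Pi_y)=\sum_kt_{a_ky}^*D_k .
\]
By Lemma~\ref{lem:classes}, there are an uncountable set $Y$ and a point $y_0\in Y$ such that the functions $\Pi_y/\Pi_{y_0}$, for $y\in Y$, lie in a subspace of $K_G$ of finite dimension. Their poles are bounded by one divisor. So there is a divisor $D_0$ with $D(\Pi_y)\geq D_0$ for all $y\in Y$.

The numbers $0,a_1,\dots,a_m$ are distinct. By Lemma~\ref{lem:transverse}~(1), for almost all $y$ no two of the divisors $D_0,t_{a_1y}^*D_1,\dots,t_{a_my}^*D_m$ have a common component. For such a $y\in Y$, the inequality gives $D_k\geq0$ for all $k$. By Proposition~\ref{prop:converse}~(2), with $\vartheta_-=1$, we get
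\[
f_k(z)=e^{P_k(z)}\theta_k(zv),
\]
where $\theta_k$ has type $H_k$ and $\cO(D_k)\simeq\mathrm{ab}^*L(H_k,\chi_k)$.

\emph{Proof of \eqref{eq:H}.} Put $\ell=\sum_ka_kH_k(v,\cdot)$. For $y\in Y$, the divisor $D(\Pi_y)-D(\Pi_{y_0})$ is principal. By \eqref{eq:translate}, its class is the pullback of $L(0,\chi_y)$, where
\[
\chi_y(\omega)=e^{2\pi\ii\im\left((y-y_0)\ell(\omega)\right)}.
\]
By (G3), the characters $\chi_y$ with $y\in Y$ form a countable set. If $\ell\neq0$, then $\ell(\Lambda)$ spans $\CC$ over $\RR$, and the map $y\mapsto\chi_y$ has countable fibres. Since $Y$ is uncountable, we must have $\ell=0$.

\emph{Proof of \eqref{eq:P}.} By Proposition~\ref{prop:sufficient}, the function $e^{-P}\Pi$ has finite rank. As $z\in K_G$, Lemma~\ref{lem:classes} applies to it. So there are an uncountable set $Y'\subset Y$ and a point $y_1\in Y'$ such that $e^{P_y-P_{y_1}}\in K_G$ for all $y\in Y'$. These functions have divisor $0$, so by (G2) they are constants times characters. The characters of $G$ form a countable set. Hence the polynomial map $y\mapsto\partial_xP(\cdot,y)$ takes countably many values on $Y'$. It is therefore constant.
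\end{proof}

Theorem~\ref{thm:equation} also applies to local solutions, by the following lemma.

\begin{lemma}\label{lem:continuation}
Let $f_k\neq0$, $\varphi_j$, $\psi_j$ be holomorphic germs at $0$ satisfying \eqref{eq:main}. Then the $f_k$ extend meromorphically to $\CC$ and form a solution.
\end{lemma}

\begin{proof}
We take $n$ minimal, and we fix $\varepsilon$ such that the $\psi_j$ are holomorphic for $|y|<\varepsilon$. Put $a_0=0$ and $f_0=(\varphi_1,\dots,\varphi_n)$. Suppose that $f_0,\dots,f_m$ are meromorphic on the disc $|z|<\rho$. It suffices to extend them across an arbitrary point $z_0$ of its boundary.

Choose $\eta\in\CC$ such that the numbers $\re(\bar z_0a_k\eta)$, for $0\leq k\leq m$, are distinct, and order the indices so that these numbers decrease. Suppose that the functions preceding $f_k$ have been extended to a disc $B$ around $z_0$. By analytic continuation, \eqref{eq:main} holds on the convex open set defined by
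\[
|y|<\varepsilon,\qquad x+a_ly\in B\ \text{ for all }l,\qquad |x+a_ly|<\rho\ \text{ unless $l$ precedes $k$}.
\]
Take $y$ small, in a narrow sector around $\RR_{>0}\eta$, and put $x=z-a_ky$. For $z$ near $z_0$, the points $x+a_ly=z+(a_l-a_k)y$ all lie in $B$, and they lie in the disc $|z|<\rho$ when $l$ comes after $k$. If $k\neq0$, we solve \eqref{eq:main} for $f_k(z)$. If $k=0$, we use $n$ values of $y$ in the sector with $\det\psi_j(y_l)\neq0$, and we solve for the $\varphi_j(z)$. In both cases $f_k$ extends meromorphically across $z_0$.

Thus $f_0,\dots,f_m$ are meromorphic on $\CC$. So are the $\psi_j$, which are linear combinations of functions $\Pi(x_l,\cdot)$.
\end{proof}

\section{Characteristic functions}\label{sec:prob}

\begin{lemma}\label{lem:moments}
If $(S,T)$ has finite rank, then the $X_k$ have moments of all orders.
\end{lemma}

\begin{proof}
Write the law of $(S,T)$ as $\mu=\sum_{j=1}^n\alpha_j\otimes\beta_j$, with $n$ minimal. There are Borel sets $B_l$ with $\det\beta_j(B_l)\neq0$. So each $\alpha_j$ is a linear combination of the measures $\mu(\cdot\times B_l)$, and $|\alpha_j|$ is at most a constant times the law of $S$. The same holds for $\beta_j$ and $T$. Therefore
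\[
\PP(S\in B,\ T\in B')\leq C\,\PP(S\in B)\,\PP(T\in B')
\]
for a constant $C$ and all Borel sets $B,B'$.

Put $p(t)=\max_k\PP(|X_k|>t)$ and $a=\sum|a_k|$. The events $|S|>mt$ and $|T|>at$ each have probability at most $m\,p(t)$. There is a constant $M>1$ such that both events occur whenever $|X_k|>Mt$ for one index $k$ and $|X_l|\leq t$ for all $l\neq k$. For large $t$, the condition on the $X_l$ has probability at least $1/2$. By independence,
\[
p(Mt)\leq C'p(t)^2,\qquad C'=2Cm^2 .
\]
Choose $t_0$ large, with $C'p(t_0)\leq1/2$. Then $C'p(M^jt_0)\leq2^{-2^j}$ for all $j$, so $p(t)$ decreases faster than any power of $t$.
\end{proof}

\begin{lemma}\label{lem:ode}
Suppose that \eqref{eq:main} holds for smooth functions near $0\in\RR$, or for formal power series, and that $f_k(0)\neq0$ for all $k$. Then $u_k=(\log f_k)^{(m-1)}$ satisfies near $0$ a non-trivial polynomial differential equation with constant coefficients.
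\end{lemma}

\begin{proof}
Differentiate \eqref{eq:isolate} any number of times in $y$, and set $y=0$. This expresses each derivative of $u_k(x)$ as a polynomial in $1/\Pi(x,0)$ and in the $nm$ functions $\varphi_j^{(l)}(x)$ with $l<m$. Any $nm+2$ polynomials in $nm+1$ variables are algebraically dependent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Suppose that the $f_k$ have the stated form. Then $\Pi$ has finite rank by Theorem~\ref{thm:equation}. The functions $\Pi(\cdot,y)$ and $\Pi(x,\cdot)$, for real $x$ and $y$, are Fourier transforms of complex measures. When $n$ is minimal, the same is true of the $\varphi_j$ and $\psi_j$. So $(S,T)$ has finite rank.

Conversely, suppose that $(S,T)$ has finite rank. Then \eqref{eq:main} holds on $\RR^2$. The $f_k$ are smooth by Lemma~\ref{lem:moments}, and so are the $\varphi_j$ and $\psi_j$ when $n$ is minimal. By Lemma~\ref{lem:ode}, each $u_k$ satisfies a polynomial differential equation on an interval $I$ around $0$.

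Let $J\subset I$ be an interval. Among the non-trivial equations $\Phi(u_k,\dots,u_k^{(d)})=0$ that hold on some subinterval of $J$, choose one of minimal order $d$, and then of minimal degree in $u_k^{(d)}$. By minimality, $\partial\Phi/\partial u_k^{(d)}$ is non-zero at some point of that subinterval. Near this point the equation can be solved holomorphically for $u_k^{(d)}$, so $u_k$ is analytic there. Thus all the $f_k$ are analytic on a dense open subset $\Omega$ of $I$.

If all the $a_ky$ lie in $\Omega$, then $\Pi(\cdot,y)$ is analytic near $0$. If $x\in\Omega$, then $\Pi(x,\cdot)$ is analytic near $0$. Both conditions hold on a dense set of small values. In a decomposition \eqref{eq:main} of minimal length on a small square, the $\varphi_j$ and $\psi_j$ are therefore analytic near $0$. So $\Pi$ is analytic near the origin, and by \eqref{eq:isolate} the $f_k$ are analytic near $0$.

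By Lemma~\ref{lem:continuation} and Theorem~\ref{thm:equation}, we have $f_k(z)=e^{P_k(z)}\theta_k(zv)$ near $0$, with \eqref{eq:H} and \eqref{eq:P}. By (P1) the equality holds on $\RR$. Since $\theta_k(zv)$ has order at most $2$, we have $\deg P_k\leq2$ by (P2). We absorb the terms of degree at most $1$ into $\theta_k$. Then $P_k=c_kz^2$, and \eqref{eq:P} becomes $\sum a_kc_k=0$.
\end{proof}

\begin{remark}\label{rem:elementary}
Let $f$ be an elementary characteristic function of a law $\mu$. By (P2) we have $f=e^{cz^2}E$, with $E$ an exponential polynomial. The constant $c$ is real, since $f(-\bar z)=\overline{f(z)}$. It is not positive, since $f$ is bounded on $\RR$ and $E$ cannot decay faster than every exponential. If $c=0$, then $q(d/dz)f=0$ for some polynomial $q\neq0$. This means $q(\ii t)\mu(dt)=0$, so $\mu$ has finite support. If $c<0$, Fourier inversion shows that $\mu$ has a density equal to $e^{t^2/4c}$ times an exponential polynomial.
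\end{remark}

\section{The exceptional coefficients}\label{sec:arith}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
$(1)\Rightarrow(2)$. Apply Theorem~\ref{thm:equation} to a solution whose members are not all elementary. By Lemma~\ref{lem:explicit}, the $H_k$ are semidefinite and not all zero. The radical of $H=\sum H_k$ lies in the radical of each $H_k$, and it defines a proper abelian subvariety of $A$. Passing to the quotient, we may assume that $H$ is definite. Relation \eqref{eq:H} still holds, and $v\neq0$ because $v$ is dense.

Let $\cE$ be the $\QQ$-algebra of $\CC$-linear endomorphisms of $V$ that preserve $\Lambda_\QQ$. It is stable under the adjoint $e\mapsto e^\dagger$ for $H$. Define $e_k$ by $H_k(w,w')=H(e_kw,w')$. Taking imaginary parts shows that $e_k\in\cE$. The $e_k$ are self-adjoint and semidefinite, and their sum is $1$. Hence
\[
Q_k(e,e')=\Tr\big(e'^\dagger e_k\,e\mid\Lambda_\QQ\big)
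\]
are rational semidefinite symmetric forms on $\cE$, and their sum is definite.

By \eqref{eq:H}, the element $\sum a_k\otimes e_k$ of $\CC\otimes_\QQ\cE$ kills $v$, so it is not invertible. Left multiplication by this element has a non-zero kernel, and this kernel lies in the radical of $\sum a_kQ_k$.

$(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)$. Let $g$ be the size of the matrices. Choose $\xi\in\CC^g\setminus\{0\}$ with $\sum a_kQ_k\xi=0$, taking $\xi$ real if the $a_k$ are real. Let $W_k=\QQ^g/\ker Q_k$, with the inner product $Q_k$, and let $\Gamma_k\subset W_k$ be the image of $\ZZ^g$. Let $N_k$ be independent random elements of the $\Gamma_k$, with $\PP(N_k=\nu)$ proportional to $e^{-Q_k(\nu,\nu)}$. We put
\[
X_k=Q_k(\xi,N_k),\qquad f_k(z)=\EE\,e^{\ii zX_k}.
\]

In the orthogonal sum $W=\bigoplus W_k$, let $W'$ be the diagonal image of $\QQ^g$ and let $W''$ be its orthogonal complement. Let $N'$ and $N''$ be the projections of $N=(N_k)$ to these two subspaces. The vector $(\xi,\dots,\xi)$ lies in $W'_\CC$, and by the choice of $\xi$ the vector $(a_1\xi,\dots,a_m\xi)$ lies in $W''_\CC$. So $S$ is a function of $N'$ and $T$ is a function of $N''$.

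Put $\Gamma=\bigoplus\Gamma_k$. The subgroup $\Gamma_0=(\Gamma\cap W')\oplus(\Gamma\cap W'')$ has finite index in $\Gamma$. Each of its cosets is the product of a subset of $W'$ and a subset of $W''$, and on it the Gaussian weight is a product. Thus $N'$ and $N''$, and hence $S$ and $T$, are independent given the class of $N$ in $\Gamma/\Gamma_0$. In particular $(f_k)$ is a solution.

Choose $k$ with $Q_k\xi\neq0$. Then $X_k$ takes infinitely many values, which proves (3) in the real case. It remains to see that $f_k$ is not elementary. It is the restriction of a Riemann theta function to a line through the origin, and $f_k(0)=1$. The Zariski closure of this line is a non-zero abelian subvariety $A'$ of the corresponding principally polarized abelian variety. The theta divisor is ample and does not contain $A'$. So it cuts out a non-zero divisor on $A'$, which is $D(f_k)$.

An elementary function has a divisor on a winding $G_1$ which is a linear group. Suppose that $f_k$ is elementary, and let $G$ be a common enlargement of $A'$ and $G_1$. Then $D(f_k)$ is invariant under the kernels of $G\to A'$ and $G\to G_1$. These kernels generate $G$, because the quotient by their sum is connected, proper and affine. So $D(f_k)=0$, which is a contradiction.

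$(3)\Rightarrow(1)$. By Theorem~\ref{thm:prob}, the characteristic functions of the $X_k$ are entire and form a solution. By Remark~\ref{rem:elementary}, they are not all elementary.
\end{proof}

\begin{corollary}
If the $a_k$ are algebraically independent over $\QQ$, or if they lie in an open half-plane bounded by a line through $0$, then all solutions are elementary.
\end{corollary}

\begin{proof}
Let $Q_k$ be rational semidefinite matrices with definite sum. The polynomial $\det\sum t_kQ_k$ has rational coefficients and is positive at $(1,\dots,1)$, which settles the first case. In the second case we may assume $\re a_k>0$ for all $k$. Then the Hermitian part of $\sum a_kQ_k$ is definite, so this matrix is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) Put $\tau=\lambda/(1+\lambda)$, so that $\tau\neq0,1$. Let $Q_1,Q_2$ be as in Theorem~\ref{thm:arith} and put $Q=Q_1+Q_2$. Since
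\[
Q_1-\lambda Q_2=(1+\lambda)(Q_1-\tau Q),
\]
the number $\tau$ is an eigenvalue of the rational matrix $Q^{-1}Q_1$. All the eigenvalues of this matrix lie in $[0,1]$. So $\tau$ is algebraic with all its conjugates in $(0,1)$, which means that $\lambda$ is totally positive. Conversely, if $\lambda$ is totally positive, we take the forms $Q_1(b,b')=\Tr(\lambda bb')$ and $Q_2(b,b')=\Tr(bb')$ on $\QQ(\lambda)$.

(2) Suppose that there are distinct numbers $\lambda_1,\lambda_2,\dots$ with solutions $(f_\nu,g_\nu)$ of rank at most $n$ whose members are not both elementary. Exchanging the two functions replaces $\lambda$ by $1/\lambda$, so we may assume that no $f_\nu$ is elementary. We may translate $f_\nu$ and $g_\nu$ independently without changing the rank. There are only countably many differential polynomials $\Phi$ with constant rational coefficients. So we may assume that each $F\in\{f_\nu,g_\nu\}$ satisfies
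\begin{equation}\label{eq:generic}
\Phi(F)(0)=0\ \Longrightarrow\ \Phi(F)=0\qquad\text{for all such }\Phi .
\end{equation}

Fix a non-principal ultrafilter on the indices $\nu$. The corresponding ultrapower of $\CC$ is an algebraically closed field of characteristic $0$ with the cardinality of the continuum, and we identify it with $\CC$. The $\lambda_\nu$ define a transcendental number $\lambda$. The Taylor coefficients of the $f_\nu$ and $g_\nu$ define formal series $f$ and $g$. These series satisfy \eqref{eq:generic}, and $f(0)g(0)\neq0$. All minors of size $n+1$ of the matrix of coefficients of $f(x+y)g(x-\lambda y)$ vanish, so \eqref{eq:main} holds formally.

We first show that $f$ and $g$ converge. By Lemma~\ref{lem:ode}, the field $\QQ(f,f',\dots)$ has finite transcendence degree. Let $\Phi\in\QQ[t_0,\dots,t_d]$ be a non-zero relation between $f,\dots,f^{(d)}$, with $d$ minimal and then of minimal degree in $t_d$. Put $\Sigma=\partial\Phi/\partial t_d$. Then $\Sigma(f)\neq0$, and so $\Sigma(f)(0)\neq0$ by \eqref{eq:generic}. The derivative of the relation $\Phi(f)=0$ is an equation
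\begin{equation}\label{eq:regular}
f^{(d+1)}=(\Psi/\Sigma)(f,\dots,f^{(d)}),\qquad\Psi\in\QQ[t_0,\dots,t_d],
\end{equation}
which is regular at the initial values of $f$. By Cauchy's theorem $f$ converges, and the same argument applies to $g$.

By Lemma~\ref{lem:continuation} and part (1), the function $f$ is elementary. So
\[
q\big(d/dz-P'(z)\big)f=0
\]
for a polynomial $P$ and a monic polynomial $q$. Let $b$ be the list of the coefficients of $P$ and of the lower coefficients of $q$, and represent it by a sequence $(b_\nu)$. Consider the noetherian ring $\QQ[z,\beta,t_0,\dots,t_d,\Sigma^{-1}]$, where $\beta$ is a list of variables standing for $b$. We give it the derivation
\[
\partial z=1,\qquad\partial\beta=0,\qquad\partial t_j=t_{j+1}\ \ (j<d),\qquad\partial t_d=\Psi/\Sigma .
\]
The ideal generated by $q_\beta(\partial-P_\beta'(z))\,t_0$ and all its derivatives vanishes at the point $(0,b,f(0),\dots,f^{(d)}(0))$. This ideal is finitely generated. Hence, for a set of indices $\nu$ belonging to the ultrafilter, we have $\Phi(f_\nu)(0)=0$ and $\Sigma(f_\nu)(0)\neq0$, and the ideal vanishes at $(0,b_\nu,f_\nu(0),\dots,f_\nu^{(d)}(0))$.

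For such a $\nu$, the function $f_\nu$ satisfies \eqref{eq:regular}, by \eqref{eq:generic}. So the Taylor series of $q_{b_\nu}(d/dz-P'_{b_\nu}(z))f_\nu$ is zero. Thus $f_\nu$ is elementary, which is a contradiction.
\end{proof}

A beam splitter of transmissivity $\tau\in(0,1)$ transforms two non-zero functions $F_1,F_2\in L^2(\RR)$ into
\[
F_1\big(\sqrt\tau\,s+\sqrt{1-\tau}\,t\big)\;F_2\big(\sqrt{1-\tau}\,s-\sqrt\tau\,t\big)\in L^2(\RR^2).
\]
The rank of this kernel is called the Schmidt rank of the output.

\begin{corollary}\label{cor:beam}
The following are equivalent:
\begin{enumerate}
\item There are inputs $F_1,F_2$, whose Bargmann transforms are not both elementary, with an output of finite Schmidt rank.
\item The number $\tau$ is algebraic and all its conjugates lie in $(0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Bargmann transform \cite{Bargmann} is a unitary map from $L^2(\RR^d)$ onto the space of entire functions on $\CC^d$ that are square integrable for the weight $e^{-|z|^2}$. It commutes with tensor products and with $O(d)$. After a rescaling of the variables, finite Schmidt rank therefore becomes equation \eqref{eq:main} with coefficients $(1,-\lambda)$, where $\lambda=\tau/(1-\tau)$. So (1) implies (2), by Theorem~\ref{thm:two}.

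Conversely, the solutions built in the proof of Theorem~\ref{thm:arith} are $O(e^{C|z|^2})$. They remain solutions when $z$ is replaced by $\varepsilon z$, and for small $\varepsilon$ they are then square integrable.
\end{proof}

\begin{remark}
The hypotheses on the coefficients cannot be dropped. If $a_1=0$, equation \eqref{eq:main} puts no condition on $f_1$. If $a_1=a_2$, it only involves the product $f_1f_2$. We also note that the proof of Theorem~\ref{thm:two}~(2) is not effective: it gives no bound, in terms of $n$, for the height of the exceptional numbers $\lambda$.
\end{remark}

\end{document}
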